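# The compactified Picard scheme of the compactified Jacobian of a reducible curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a connected reduced projective curve with planar singularities and arithmetic genus $g$, in characteristic $0$ or greater than $g$. Let $M$ be a fine compactified Jacobian of $C$. We prove that the Poincaré sheaf carries stable sheaves on $C$ to stable sheaves on $M$. Consequently, every fine compactified Jacobian of $C$, including $M$ itself, is a connected component of a moduli space of stable rank-1 sheaves on $M$. We also settle a question of Melo, Rapagnetta and Viviani: when no stability is imposed, autoduality holds if and only if $g$ exceeds the sum of the arithmetic genera of the components of $C$ by at most $1$.

## 1. Introduction

Let $C$ be a connected reduced projective curve over an algebraically closed field $k$, with locally planar singularities and arithmetic genus $g\ge1$. For a connected reduced projective scheme $V$, write $\mathrm{Pic}^=_V$ for the algebraic space of simple torsion-free rank-1 sheaves on $V$, and $\mathrm{Pic}^{=,0}_V$ for the connected component of $\mathcal O_V$.

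When $C$ is integral, $\mathrm{Pic}^{=,0}_C$ is the compactified Jacobian $\bar J$. Esteves and Kleiman [EK, Thm. 4.1] proved that $\bar J$ is isomorphic to the closure of $\mathrm{Pic}^0_{\bar J}$ in $\mathrm{Pic}^=_{\bar J}$ if the singularities are nodes and cusps. Arinkin [Ar, Thm. B] treated all planar singularities in characteristic $0$, and showed that this closure is a connected component.

When $C$ is reducible, $\mathrm{Pic}^{=,0}_C$ is usually not separated. It is covered by Esteves's fine compactified Jacobians $\bar J_\varphi$, which are projective and depend on a polarization $\varphi$. Fix one of them, $M$. *Throughout the paper, the characteristic is $0$ or greater than $g$.* Under this hypothesis, Melo, Rapagnetta and Viviani [MRV2, Thm. B] proved that the Poincaré sheaf $\mathcal P$ defines an open embedding
$$\rho\colon \mathrm{Pic}^{=,0}_C\to\mathrm{Pic}^{=,0}_M,\qquad I\mapsto\mathcal P_I .$$
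They showed that $\rho$ is an isomorphism if the components of $C$ meet only at separating nodes, a case in which $M$ is integral. They asked whether it is always one.

It is not. Let $C_1,\dots,C_r$ be the components of $C$, and set
$$b:=g-\sum p_a(C_i).$$
Theorem (6.3) says that *$\rho$ is an isomorphism if and only if $b\le1$*. The known case is $b=0$. For $b\ge2$, the image does not even contain the closure of $\mathrm{Pic}^0_M$. So the literal extension of the theorem of Esteves and Kleiman fails for two rational curves meeting at three nodes.

Stability is needed to compactify the Jacobian of $C$, so it is natural to impose it on $M$ too. Doing so restores autoduality for every $C$. Given any ample divisor on $M$, we define a linear map $\sigma$ from polarizations of $C$ to polarizations of $M$. Our main result, Theorem (5.2), says that *the Poincaré sheaf identifies $\bar J_\varphi$ with a connected component of the separated space of $\sigma(\varphi)$-stable rank-1 sheaves on $M$*. It follows that any two fine compactified Jacobians of $C$ are connected components of Simpson moduli spaces on each other (5.3). We also obtain a description of the image of $\rho$ for all $C$ (5.4).

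The proof runs as follows. The polarizations for which a sheaf is semistable form a polytope, whose vertices come from orderings of the components. By degenerating $I$ to a direct sum, we show that $\sigma$ takes the vertices for $I$ to vertices for $\mathcal P_I$. Convexity then gives semistability.

Stability is harder, since $M$ usually has many more components than $C$, and most vertices for $\mathcal P_I$ are missed. We show that, in codimension 1, the sheaf $\mathcal P_I$ is a tensor product of exterior powers of lattices. For such a product, the available vertices suffice to detect a splitting.

The hypothesis on the characteristic is that of [MRV2], and enters only through results quoted in (3.1). Unlike [EK], we do not treat small characteristics or families. For integral curves our theorems reduce to those of [Ar] and [MRV2].

Section 2 sets up stability in any dimension. Section 3 computes the vertices, and Section 4 studies lattices. Section 5 proves autoduality, and Section 6 answers the question of [MRV2].

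## 2. Stability

**(2.1)** *Degrees and polarizations.* Let $V$ be a connected reduced projective Gorenstein scheme of dimension $n\ge1$, with an ample divisor $H$. We identify a union $Z$ of irreducible components with its set of indices, and write $Z'$ for the complementary union. Call $Z$ *proper* if $Z\neq\emptyset,V$.

Let $G$ be a coherent sheaf of generic rank 1 on $Z$ and $0$ on $Z'$. Let $a(G)$ be the coefficient of $m^{n-1}/(n-1)!$ in $\chi(G(mH))$, and set
$$\deg G:=a(G)+\tfrac12\,\omega_V\cdot H^{n-1}\cdot Z .$$
The degree is additive, and is constant in flat families. Tensoring with an invertible sheaf $L$ adds $L\cdot H^{n-1}\cdot Z$. If $G_1\subset G$ is generically an equality, then $\deg G_1\le\deg G$, with equality exactly when $G_1=G$ in codimension 1.

Let $F$ be torsion-free of rank 1 on every component. Let $F^Z$ be its largest subsheaf supported on $Z$, and set $F_Z:=F/F^{Z'}$. Say that $F$ *splits along* $Z$ if $F=F^Z\oplus F^{Z'}$. Since $\mathrm{End}(F)$ is a finite reduced commutative $k$-algebra, $F$ is simple if and only if it splits along no proper $Z$.

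A *polarization* $\varphi$ assigns to the components rational numbers with sum $0$. Write $\varphi(Z)$ for the sum over $Z$. Call $F$ *$\varphi$-semistable* if $\deg F=0$ and
$$\deg F^Z\le\varphi(Z)\quad\text{for all } Z.$$
Call $Z$ *tight* if equality holds, and call $F$ *$\varphi$-stable* if moreover no proper $Z$ is tight. This is slope stability with a twist, as in [MW]; compare also [Ch].

An ordering $<$ of the components filters $F$ by the subsheaves $F^Z$ with $Z$ an initial segment. Denote the successive quotients by $\mathrm{gr}_\alpha F$, and set
$$v_<(F):=(\deg \mathrm{gr}_\alpha F)_\alpha .$$
Part (2) of the next lemma is Edmonds's description of a base polytope [Ed].

**Lemma (2.2).** *Let $F$ be torsion-free, of rank 1 and degree $0$.*

1. *We have $\deg F^Z\le v_<(F)(Z)$. Equality holds if and only if $\mathrm{gr}_\alpha(F^Z)=\mathrm{gr}_\alpha F$ in codimension 1 for all $\alpha\in Z$. It holds if $Z$ is initial.*
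2. *$F$ is $\varphi$-semistable if and only if $\varphi$ is a convex combination of the $v_<(F)$. If $F$ is $\varphi$-stable, all the coefficients may be taken positive.*
3. *If $F$ is $\varphi$-semistable, an intersection of tight sets is tight.*
4. *We have $v_>(\mathcal O_V)=-v_<(\mathcal O_V)$, and $\mathcal O_V$ is $0$-stable.*

**Proof.** The inclusions $\mathrm{gr}_\alpha(F^Z)\subset\mathrm{gr}_\alpha F$ give (1), and (1) gives the "if" in (2).

Conversely, let $F$ be $\varphi$-semistable. Given a real vector $\lambda$, order the components so that $\lambda$ is nondecreasing. Summation by parts yields $\lambda\cdot\varphi\le\lambda\cdot v_<(F)$. So no linear form separates $\varphi$ from the $v_<(F)$. If $F$ is stable, then $\varphi$ is interior to their convex hull. Thus (2) holds.

For (3), let $Z_1,Z_2$ be tight, and make $Z_1\cap Z_2$ and $Z_1\cup Z_2$ initial. Then (1) gives
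$$\varphi(Z_1)+\varphi(Z_2)\le\deg F^{Z_1\cap Z_2}+\deg F^{Z_1\cup Z_2},$$
so both sets are tight.

For (4), let $G$ be pure of dimension $n$ and of rank at most 1. The higher $\mathcal Ext^i(G,\mathcal O_V)$ vanish in codimension 1, so Serre duality gives $\deg\mathcal Hom(G,\mathcal O_V)=-\deg G$. Hence $\deg\mathcal O_V=0$ and $\deg\mathcal O_V^Z=-\deg\mathcal O_Z$. The first assertion follows. For proper $Z$, the cokernel of $\mathcal O_V^Z\to\mathcal O_Z$ is supported on $Z\cap Z'$. This set has codimension 1, as $V$ is connected and Cohen–Macaulay. So $\deg\mathcal O_V^Z<0$. ∎

**(2.3)** *Compactified Picard spaces.* The space $\mathrm{Pic}^=_V$ exists by [AK, Thm. 7.4]. Since $\deg F^Z$ is upper semicontinuous, the $\varphi$-stable sheaves form an open subspace $\mathrm{Pic}^\varphi_V$.

This subspace is separated. Indeed, take two stable families over a discrete valuation ring, with special fibers $F$ and $G$. An isomorphism of their generic fibers, once rescaled, induces a nonzero map $F\to G$. Its image is $F_Z\subset G^Z$ for some $Z$. If $Z$ were proper, we would get $\varphi(Z)<\deg F_Z\le\deg G^Z<\varphi(Z)$. So the map is injective. It is bijective because the Hilbert polynomials agree.

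**(2.4)** *Fine compactified Jacobians.* Form the graph $\Gamma$ with vertices $1,\dots,r$ in which each point $p$ contributes $(C_i\cdot C_j)_p$ edges between $i$ and $j$, for $i\ne j$. Its first Betti number is $b$. Its bridges are the separating nodes of $C$, and a simple sheaf is invertible at each of them. For an edge $e$ oriented from $i$ to $j$, set $\partial e:=\varepsilon_j-\varepsilon_i$, where the $\varepsilon_i$ form the standard basis of $\mathbf Z^r$.

The *cut* of a subcurve $Y$ is the set of edges joining $Y$ to $Y'$. Let $\delta_Y$ be its size. The sheaf $\mathcal O_C^Y$ is invertible on $Y$, and adjunction gives $\deg\mathcal O_C^Y=-\delta_Y/2$. Hence
$$v_<(\mathcal O_C)=\tfrac12\sum_e\partial e,\tag{2.4.1}$$
where each edge is oriented upward.

Call a proper $Y$ a *bond* if $Y$ and $Y'$ are connected. It suffices to test stability on bonds, because $I^Y$ and $I_Y$ decompose over the connected components of $Y$.

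A polarization $\varphi$ is *general* if $\varphi(Y)+\delta_Y/2\notin\mathbf Z$ for every bond $Y$. Then semistable sheaves are stable, and $\bar J_\varphi:=\mathrm{Pic}^\varphi_C$ is a *fine compactified Jacobian*. It is the scheme $\bar J_C(q)$ of [MRV1] with $q_i=\varphi_i-\frac12\,\omega_C\cdot C_i$; those of nonzero degree are translates of these.

The $\bar J_\varphi$ are projective, and they cover the degree-0 part of $\mathrm{Pic}^=_C$; see [Es]. Each is a connected reduced local complete intersection of dimension $g$ with trivial dualizing sheaf, and the invertible sheaves are dense in it [MRV1, Thm. A].

Fix $M:=\bar J_\psi$ and an ample divisor $H$ on it. The components $M_d$ of $M$ are indexed by the set $\Sigma$ of multidegrees $d$ of $\psi$-stable invertible sheaves. As in the nodal case [OS],
$$\Sigma=\mathbf Z^r\cap\Bigl\{\psi+\sum x_e\,\partial e\ :\ |x_e|\le\tfrac12\Bigr\}.\tag{2.4.2}$$
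Indeed, $d\in\Sigma$ if and only if $\mathcal O_C$ is $(\psi-d)$-semistable. Each sum $\sum x_e\partial e$ as above satisfies the required inequalities, and (2.2)(2) and (2.4.1) give the converse.

**Lemma (2.5).**

1. *Let $e_1,\dots,e_s$ be oriented edges whose removal leaves $\Gamma$ connected. Then there is a $d$ such that $d+\sum_{a\in A}\partial e_a\in\Sigma$ for every $A\subset\{1,\dots,s\}$.*
2. *If $b\le1$, every function $\Sigma\to\mathbf Z$ has the form $d\mapsto c-\lambda\cdot d$, where $\lambda\in\mathbf Z^r$ and $\lambda\cdot\partial e=0$ for all bridges $e$.*

**Proof.** As $e$ runs over a spanning tree, the $\partial e$ form a basis of the lattice of vectors with sum $0$. For (1), choose a spanning tree avoiding the $e_a$. Set $x_e=-\frac12$ off the tree, and choose the remaining $x_e\in[-\frac12,\frac12]$ to make $d:=\psi+\sum x_e\partial e$ integral. Any of the $x_{e_a}$ may now be changed to $\frac12$.

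For (2), note that in (2.4.2) we never have $x_e=\pm\frac12$ on the whole cut of a bond, as $\psi$ is general. So $\Sigma$ is a point if $b=0$.

If $b=1$, orient the cycle cyclically. All the vectors $x$ giving points of $\Sigma$ arise from one of them by adding a real number $\tau$ to the coordinates on the cycle, and reducing modulo $\mathbf Z$. As $\tau$ goes around $\mathbf R/\mathbf Z$, each of these coordinates jumps once. No two jump together, since two edges of the cycle form the cut of a bond. So $\Sigma=\{d_1,\dots,d_s\}$ with $d_a-d_{a+1}=\partial e_a$, where $e_1,\dots,e_{s-1}$ are all but one of the edges of the cycle. These edges and the bridges form a spanning tree, so the integers $\lambda\cdot\partial e$ can be prescribed on them at will. ∎

## 3. Poincaré sheaves

**(3.1)** *Known results.* Let $\mathfrak X$ be the stack of all torsion-free rank-1 sheaves of degree $0$ on $C$, simple or not. Let $\mathcal D$ denote the determinant of cohomology. On the open part of $M\times\mathfrak X$ where $F$ or $I$ is invertible, form the invertible sheaf with fibers
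$$\mathcal D(F\otimes I)^{-1}\otimes\mathcal D(F)\otimes\mathcal D(I).\tag{3.1.1}$$
Its direct image on $M\times\mathfrak X$ is the *Poincaré sheaf* $\mathcal P$. Embed $C$ in a smooth surface $S$. We use the following facts.

(a) $\mathrm{Hilb}^n_C$ is a reduced local complete intersection of pure dimension $n$, and the reduced divisors in the smooth locus of $C$ are dense in it [AIK], [MRV1, §2]. The subschemes of $S$ of length $n$ supported at a given point form an irreducible set of dimension $n-1$ [Br], [Pr].

(b) $M$ is covered by the images of smooth Abel maps $D\mapsto\mathcal I_D\otimes L$, defined on open subsets of $\mathrm{Hilb}^g_C$, with $L$ invertible [MRV2, §§1.2, 3].

(c) The reduced fiber product $\widetilde H$ of $\mathrm{Hilb}^g_S$ and $S^g$ over $\mathrm{Sym}^gS$ is finite and flat over $\mathrm{Hilb}^g_S$, so Cohen–Macaulay. This is Haiman's theorem [Ha]; for characteristic greater than $g$, see [Gr] and [MRV2, §§1.2, 3].

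(d) $I\mapsto\mathcal P_I$ defines an open embedding $\rho\colon\mathrm{Pic}^{=,0}_C\to\mathrm{Pic}^{=,0}_M$ [MRV2, Thm. B].

An Abel map from $\mathrm{Hilb}^n_C$ to $\mathfrak X$ is smooth wherever $\mathrm{Ext}^1(\mathcal I_D,\mathcal O_C)=0$, and these charts cover $\mathfrak X$ as $n$ and $L$ vary. So (a) implies that $\mathfrak X$ is reduced and Cohen–Macaulay, and that its invertible locus is dense.

We need $\mathcal P$ at sheaves that are not simple. The following proof is Arinkin's construction [Ar], which is applied to simple sheaves in [MRV2] and to stacks in characteristic $0$ in [To].

**Proposition (3.2).** *The sheaf $\mathcal P$ is coherent and flat over $\mathfrak X$. Its fibers $\mathcal P_I$ are Cohen–Macaulay, torsion-free and of rank 1 on $M$.*

**Proof.** Fix an Abel map as in (b) and a smooth chart $U\to\mathfrak X$. Let $\mathcal I$ be the universal sheaf on $C\times U$ tensored with $L$, viewed on $S\times U$. Let $x_1,\dots,x_g\colon\widetilde H\to S$ be the projections, and form $\bigotimes x_a^*\mathcal I$ on $\widetilde H\times U$.

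Locally, $\mathcal I$ has a free resolution of length 1. The tensor product of the pulled-back resolutions has length $g$. On each fiber over $U$, it is exact off the locus where all the $x_a$ lie in $C$, and this locus has codimension $g$ by (a). By (c) and the acyclicity lemma, the product is a resolution on each fiber. So $\bigotimes x_a^*\mathcal I$ is $U$-flat, with Cohen–Macaulay fibers of dimension $g$. The same holds for the anti-invariant summand $\mathcal Q$, under the symmetric group, of its direct image on $\mathrm{Hilb}^g_S\times U$.

Let $\mathcal I^{[g]}$ be the direct image of the restriction of $\mathcal I$ to the universal subscheme. Since $\widetilde H$ is closed in the $g$th fiber power of that subscheme, there is a surjection
$$\textstyle\bigwedge^g\mathcal I^{[g]}\to\mathcal Q.\tag{3.2.1}$$

Where $I$ is invertible, $\mathcal I^{[g]}$ is locally the cokernel of the $g\times g$ matrix by which an equation of $C$ acts on $\mathcal O_D$. The entries of this matrix define $\mathrm{Hilb}^g_C$, and they annihilate $\bigwedge^g\mathcal I^{[g]}$. The associated points of $\mathcal Q$ lie over generic points of $U$. Hence $\mathcal Q$ is a sheaf on $\mathrm{Hilb}^g_C\times U$, and there it is maximal Cohen–Macaulay.

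Let $\Omega\subset\mathrm{Hilb}^g_C\times U$ be the locus where $I$ is invertible or $D$ lies in the smooth locus of $C$. Its complement has codimension at least 2. On $\Omega$, the source of (3.2.1) is invertible and the map is generically bijective, so it is bijective. Also on $\Omega$, the sequence
$$0\to\mathcal I_D\otimes\mathcal I\to\mathcal I\to\mathcal I|_D\to0$$
is exact. It identifies the pullback of (3.1.1) with $\bigwedge^g\mathcal I^{[g]}$, up to invertible sheaves from the two factors. Taking direct images from $\Omega$, we find that $\mathcal P$ pulls back to $\mathcal Q$, up to the same twist. ∎

**(3.3)** *Twists and weights.* Let $\mathcal F$ be a universal sheaf on $C\times M$. For a smooth point $x$, let $\mathcal F_x$ be its restriction to $\{x\}\times M$. If $L=\mathcal O_C(\sum a_xx)$ has degree $0$, then (3.1.1) gives, also in families,
$$\mathcal P_L\cong\bigotimes\mathcal F_x^{-a_x}\quad\text{and}\quad\mathcal P_{I\otimes L}\cong\mathcal P_I\otimes\mathcal P_L.\tag{3.3.1}$$
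Each $\bar J_\varphi$ has a translate inside $\mathrm{Pic}^{=,0}_C$. So by (d), $I\mapsto\mathcal P_I$ defines an open embedding $\bar J_\varphi\to\mathrm{Pic}^=_M$. In particular, $\mathcal P_I$ is simple if $I$ is.

Choose smooth points $x_i\in C_i$. For a polarization $\varphi$ of $C$, set
$$\beta(\varphi):=-\sum\varphi_i\,c_1(\mathcal F_{x_i})\quad\text{and}\quad\sigma(\varphi)_d:=\beta(\varphi)\cdot H^{g-1}\cdot M_d .$$
If $L$ has multidegree $\varphi$, then $\mathcal P_L$ has numerical class $\beta(\varphi)$.

Suppose $I$ splits along $Y$, and let $\mathbf G_m$ scale the summand $I^Y$. Then $\mathbf G_m$ acts on $\mathcal P_I$. At an invertible $F\in M_d$, the weight is
$$\chi(I^Y)-\chi(F\otimes I^Y)=-d(Y).\tag{3.3.2}$$
Hence $\mathcal P_I$ splits along every level set of the function $d\mapsto d(Y)$.

Call $\lambda\in\mathbf Z^r$ *generic* if its coordinates are distinct and $d\mapsto\lambda\cdot d$ is injective on $\Sigma$. Order the $C_i$ by increasing $\lambda_i$, and the $M_d$ by increasing $-\lambda\cdot d$. Write $v_\lambda$ for the resulting vectors $v_<$.

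**Proposition (3.4).** *For every $I\in\mathfrak X$ and every generic $\lambda$,*
$$v_\lambda(\mathcal P_I)=\sigma\bigl(v_\lambda(I)\bigr).$$
*Moreover, $\sigma$ takes polarizations to polarizations, and $\deg\mathcal P_I=0$.*

**Proof.** First let $I=\bigoplus I_i$ with $I_i$ supported on $C_i$. By (3.3.2), $\mathcal P_I$ is a direct sum of weight spaces for $\mathbf G_m^r$, one on each $M_d$. These summands vary flatly with the $I_i$, and the compactified Jacobians of the $C_i$ are connected [AIK]. So their degrees form a vector $s(v)$ that depends only on $v:=(\deg I_i)$. Any two possible $v$ differ by the multidegree of an invertible sheaf of degree $0$. Hence (3.3.1) gives $s(v)=\sigma(v)+c$ for a constant vector $c$.

Now let $I$ be arbitrary. Filter it by the subsheaves supported on the subcurves $\{i:\lambda_i\le m\}$, for $m\in\mathbf Z$. The Rees module is a $\mathbf G_m$-equivariant flat family over $\mathbf A^1$, with fiber $I$ at $1$ and $\mathrm{gr}\,I$ at $0$. By (3.2), $\mathcal P$ turns it into an equivariant flat family on $M$. The latter is the Rees module of a filtration of $\mathcal P_I$ whose associated graded sheaf is $\mathcal P_{\mathrm{gr}\,I}$.

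By (3.3.2), the nonzero graded pieces have the weights $-\lambda\cdot d$, and the piece of that weight is torsion-free on $M_d$. So the filtration is the one defined by our ordering of the $M_d$. Therefore
$$v_\lambda(\mathcal P_I)=\sigma(v_\lambda(I))+c.$$

Take $I=\mathcal O_C$, so that $\mathcal P_I=\mathcal O_M$. Add the equations for $\lambda$ and $-\lambda$. Then (2.2)(4) gives $c=0$.

Finally, the $v_\lambda(\mathcal O_C)$ span the space of polarizations, since $\mathcal O_C$ is $0$-stable. Their images $v_\lambda(\mathcal O_M)$ have sum $0$. The remaining assertions follow. ∎

**Lemma (3.5).** *Let $Y$ be a bond, and suppose $Z:=\{d\in\Sigma: d(Y)\le c\}$ is proper. Then there is a $\kappa>0$ such that, for all $\varphi$ and $I$,*
$$\sigma(\varphi)(Z)=\kappa\,\varphi(Y)\quad\text{and}\quad\deg\mathcal P_I^Z=\kappa\deg I^Y.$$

**Proof.** Set $\ell(\varphi):=\sigma(\varphi)(Z)$. Every ordering in which $Y$ is initial comes from a generic $\lambda$ for which $Z$ is initial: subtract a large constant from the coordinates in $Y$. For these orderings, (3.4) gives
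$$\deg\mathcal P_I^Z=\ell(v_<(I)).$$

Take $I=\mathcal O_C$, and exchange two consecutive indices, both in $Y$ or both in $Y'$. By (2.4.1), $\ell(\partial e)=0$ for every edge $e$ outside the cut. As $Y$ and $Y'$ are connected, $\ell(\varphi)=\kappa\varphi(Y)$ for some $\kappa$. Both formulas follow. Lastly, $\kappa=\deg\mathcal O_M^Z/\deg\mathcal O_C^Y$ is positive by (2.2)(4). ∎

## 4. Lattices

**(4.1)** *Lattices in graded spaces.* Let $R$ be a discrete valuation ring with fraction field $K$. A *lattice* is a finite free $R$-module $V$ together with a grading $V_K=\bigoplus V_{K,\alpha}$. For a set $Z$ of indices, put $V^Z:=V\cap\bigoplus_{\alpha\in Z}V_{K,\alpha}$.

Define splitting as in (2.1). An ordering of the indices gives submodules $V^{\le\alpha}$ and quotients $\mathrm{gr}_\alpha V\subset V_{K,\alpha}$. Say that $Z$ is *adapted* to the ordering if $\mathrm{gr}_\alpha(V^Z)=\mathrm{gr}_\alpha V$ for all $\alpha\in Z$.

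**Lemma (4.2).** *Let $V_1,\dots,V_s$ be lattices indexed by $\{1,\dots,r\}$. Give the index $i$ the weight $\varepsilon_i$, and form*
$$N:=\bigotimes_a{\textstyle\bigwedge^{n_a}}V_a,$$
*a lattice indexed by weights $w\in\mathbf Z^r$. Suppose $Z\subset\mathbf Z^r$ is adapted to the ordering by $\lambda\cdot w$ for all $\lambda\in\mathbf Z^r$ outside finitely many hyperplanes. Then $N$ splits along $Z$.*

**Proof.** If some $V_a$ splits, then $N$ is a direct sum of lattices of the same form, compatibly with weights. The hypothesis passes to each summand. So we may assume that no $V_a$ splits nontrivially. We show that $Z$ then contains all the weights of $N$ or none.

Say that $i\ne j$ are *linked* in $V_a$ if, for some $T$ containing neither, the lattice
$$V_a^{T\cup\{i,j\}}/V_a^T\subset V_{a,K,i}\oplus V_{a,K,j}\tag{4.2.1}$$
does not split. Suppose no index in a set $Y$ is linked to one in $Y'$. Then $\bigotimes_{i\in Y}\det\mathrm{gr}_iV_a$, as a submodule of $\bigotimes_{i\in Y}\det V_{a,K,i}$, is unchanged when two consecutive indices are exchanged. Putting $Y$ first and then last, we see that the inclusion $V_a^Y\subset V_a/V_a^{Y'}$ is an equality. So $V_a$ splits along $Y$. Therefore the links connect all the indices that occur in $V_a$.

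Choose homogeneous bases of the $V_{a,K}$. They give a basis of $N_K$ consisting of monomials. The transpositions along the edges of a connected graph generate the symmetric group. So the weights of any two monomials are joined by a sequence of moves of this kind: in one factor $V_a$, replace a vector of index $j$ by an unused vector of a linked index $i$. It remains to show that, if such a move takes $w\in Z$ to $w'=w+\varepsilon_i-\varepsilon_j$, then $w'\in Z$.

Take $T$ as in (4.2.1). Choose an allowed $\lambda$ that orders the indices as $T,i,j$, followed by the rest, and for which $w'$ immediately precedes $w$ among the weights of $N$. To find one, start from a real vector that is generic subject to $\lambda_i=\lambda_j$, perturb it, and clear denominators.

In every factor, choose bases of the graded pieces, and lift each basis vector $\bar v$ to a vector $v$ in the corresponding step of the filtration. The lifts give a monomial basis $v_J$ of $N$, with leading terms $\bar v_J$. Each $N^{\le w}$ is spanned by the $v_J$ it contains, and each $\mathrm{gr}_wN$ is spanned by the $\bar v_J$ of weight $w$.

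Since (4.2.1) does not split, some lift $v\in V_a$ of index $j$ has a coefficient $c\notin R$ on a basis vector $\bar u$ of index $i$. Since the move is possible, there is a monomial $J$ of weight $w$ that contains $v$ but not $u$. Let $J'$ be obtained by replacing $v$ with $u$. As $i$ and $j$ are consecutive, the coefficient of $\bar v_{J'}$ in $v_J$ is $\pm c$.

Because $Z$ is adapted, some $y\in N^Z\cap N^{\le w}$ has leading term $\bar v_J$. Then $y-v_J\in N^{\le w'}$, so its coefficient on $\bar v_{J'}$ lies in $R$. Hence the coefficient of $\bar v_{J'}$ in $y$ is nonzero. As $y\in N^Z$, we get $w'\in Z$. ∎

The next lemma refines Arinkin's description of $\mathcal P$ over curvilinear subschemes [Ar, §4]. For an invertible sheaf, the isomorphism (4.3.1) in its proof is classical; compare [LT].

**Lemma (4.3).** *Let $I\in\mathfrak X$, and let $\eta\in M$ have codimension 1. Then there are a discrete valuation ring $R$, a finite flat local $R$-algebra $A$, a flat local map $\mathcal O_{M,\eta}\to A$, and an $R$-linear isomorphism*
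$$(\mathcal P_I)_\eta\otimes A\cong N,$$
*with $N$ a product as in (4.2). Moreover, for some $l\in\mathbf Z^r$, each $N_{K,w}$ is the part supported at the generic points of $\operatorname{Spec}A$ over $M_{l-w}$.*

**Proof.** Choose an Abel map as in (3.1)(b), and a point $\zeta\in\mathrm{Hilb}^g_C$ over $\eta$. Then $\zeta$ has codimension 1. Let $l$ be the multidegree of $L$. Take a chart $U$ through $I$, and keep the notation $\mathcal I,\mathcal Q$ of (3.2).

A finite scheme is *curvilinear* if it embeds in $\mathbf A^1$. The others have codimension at least 2 in $\mathrm{Hilb}^g_C$, by (3.1)(a). Indeed, one point of the support must be singular, and there the subscheme lies in a proper closed subset of the punctual Hilbert scheme of $S$. So the closure of $\zeta$ contains a curvilinear $D$.

Take a sufficiently ample invertible sheaf $\mathcal A$ on $C$, of degree $m$. Let $B\subset H^0(\mathcal A)$ be the open set of sections whose zero scheme is finite and curvilinear. Let $E\to B$ be the universal zero scheme, and set $W:=\mathrm{Hilb}^g_{E/B}$. Then $W$ is open in a vector bundle over $\mathrm{Hilb}^g_C$.

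The image of $W$ contains $D$, and hence $\zeta$. To see this, choose a section that agrees to high order, at each point of $D$, with the equation of a smooth germ in $S$ containing $D$. Require it also to be nonzero at the other singular points and on each component.

Locally on $B$, the scheme $E$ is cut out in $\mathbf A^1_B$ by a monic polynomial in a coordinate $x$, and $W$ parameterizes the monic factors of degree $g$. So $\pi\colon W\to B$ is finite and flat of degree $\binom mg$. Let $\mathcal V$ be the direct image of $\mathcal I|_E$ on $B\times U$; it is locally free of rank $m$. Then (3.2.1) induces a map
$$\textstyle\bigwedge^g\mathcal V\to\pi_*\mathcal Q_W.\tag{4.3.1}$$
The target is locally free of rank $\binom mg$, since $\mathcal Q_W$ is $U$-flat with maximal Cohen–Macaulay fibers and $B$ is smooth.

Suppose $I$ is invertible or the fiber of $E$ is reduced. Then locally $\mathcal I|_E\cong\mathcal O_E$. The map (4.3.1) sends $x^{a_1}\wedge\dots\wedge x^{a_g}$ to a Schur polynomial in the roots of the factor, times the generator $1\wedge x\wedge\dots\wedge x^{g-1}$. The Schur polynomials span $\pi_*\mathcal O_W$, so the map is surjective there. Thus its determinant is invertible off a set of codimension 2. Hence (4.3.1) is an isomorphism everywhere. Now restrict it to the given $I$.

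Choose a generic point $z$ of the fiber of $W$ over $\zeta$. Then $\pi(z)$ has codimension 1 in $B$. Let $R$ be the strict Henselization of its local ring. Decompose $E_R$ into local schemes $E_a$, and accordingly $\mathcal V_R=\bigoplus V_a$. Then
$$W_R=\coprod_{\sum n_a=g}\ \prod_a\mathrm{Hilb}^{n_a}_{E_a/R}.$$
Each nonempty term is local, since a connected curvilinear scheme over an algebraically closed field has at most one subscheme of each length. Let $\operatorname{Spec}A$ be a term whose closed point lies over $z$. Then (4.3.1) identifies $\bigotimes\bigwedge^{n_a}V_a$ with the pullback of $\mathcal P_I$ to $A$.

Finally, the generic fiber of $E_a$ is the disjoint union of its parts on the $C_i$, and this grades $V_{a,K}$. The weight $w$ corresponds to divisors with $w_i$ points on $C_i$. The Abel map sends these to $M_{l-w}$. ∎

## 5. Isomorphism

**Theorem (5.1).** *Let $\varphi$ be any polarization of $C$, and let $I\in\mathfrak X$.*

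1. *If $I$ is $\varphi$-semistable, then $\mathcal P_I$ is $\sigma(\varphi)$-semistable.*
2. *If $I$ is $\varphi$-stable, then $\mathcal P_I$ is $\sigma(\varphi)$-stable.*
3. *If $I$ is simple and $\mathcal P_I$ is $\sigma(\varphi)$-stable, then $I$ is $\varphi_1$-stable for some $\varphi_1$ with $\sigma(\varphi_1)=\sigma(\varphi)$. If $C$ has no separating nodes, we may take $\varphi_1=\varphi$.*

**Proof.** Every ordering of the $C_i$ comes from a generic $\lambda$. So (1) follows from (2.2)(2) and (3.4).

For (2), suppose a proper $Z\subset\Sigma$ is tight. Write $\varphi$ as a convex combination of all the $v_<(I)$ with positive coefficients. For every generic $\lambda$,
$$\deg\mathcal P_I^Z\le v_\lambda(\mathcal P_I)(Z)=\sigma(v_\lambda(I))(Z).$$
The right side depends only on the ordering of the $C_i$, and its weighted average is $\sigma(\varphi)(Z)=\deg\mathcal P_I^Z$. So equality holds for every generic $\lambda$. By (2.2)(1), we have $\mathrm{gr}_d(\mathcal P_I^Z)=\mathrm{gr}_d\mathcal P_I$ in codimension 1 for all $d\in Z$.

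Let $\eta\in M$ have codimension 1, and apply (4.3). Flat pullback preserves the subsheaves defined by supports. Ordering the weights $w$ by $\lambda\cdot w$ amounts to ordering the $d=l-w$ by $-\lambda\cdot d$. So the set $l-Z$ satisfies the hypothesis of (4.2), and $N$ splits along it. By faithful flatness, $\mathcal P_I$ splits along $Z$ at $\eta$.

Thus the rational idempotent equal to $1$ on $Z$ and $0$ on $Z'$ preserves $\mathcal P_I$ in codimension 1. It does so everywhere, because $\mathcal P_I$ is Cohen–Macaulay. But $I$ is simple, so $\mathcal P_I$ is simple by (3.3). This contradiction proves (2).

For (3), let $Y$ be a bond with $\delta_Y\ge2$. No edge of its cut is a bridge, so $d(Y)$ is not constant on $\Sigma$ by (2.5)(1). Hence (3.5) gives $\deg I^Y<\varphi(Y)$.

Next let $e$ be a bridge, with sides $Y$ and $Y'$. The universal sheaf $\mathcal F$ is invertible along the corresponding node. So the $\mathcal F_x$ for $x$ on the two branches are algebraically equivalent, and $\sigma(\partial e)=0$. Since $I$ is simple, $\deg I^Y+\deg I^{Y'}<0$. Adding a suitable multiple of $\partial e$ to $\varphi$ therefore secures the strict inequalities for $Y$ and $Y'$, and it affects no other bond. Do this for each bridge. ∎

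**Theorem (5.2).** *Let $M$ and $\bar J_\varphi$ be any two fine compactified Jacobians of $C$, and let $H$ be any ample divisor on $M$. Then the map $L\mapsto\mathcal P_L$ on invertible sheaves extends uniquely to a map*
$$\bar J_\varphi\to\mathrm{Pic}^{\sigma(\varphi)}_M ,$$
*and the extension is an isomorphism onto a connected component.*

**Proof.** By (3.3) and (5.1)(2), the Poincaré sheaf defines an open embedding of $\bar J_\varphi$ in $\mathrm{Pic}^{\sigma(\varphi)}_M$. The source is proper and connected, and the target is separated by (2.3). So the image is a connected component. The extension is unique because the source is reduced and its invertible locus is dense. ∎

The twist can be absorbed into the choice of $H$.

**Corollary (5.3).** *For a suitable ample divisor on $M$, the scheme $\bar J_\varphi$ is a connected component of Simpson's moduli space* [Si] *of stable sheaves on $M$.*

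**Proof.** Choose a Cartier divisor $A$ such that $A+\beta(\varphi)$ is ample, and let $H:=m(A+\beta(\varphi))$ be an integral multiple. For $I\in\bar J_\varphi$ and proper $Z$, Theorem (5.1) gives
$$\deg\mathcal P_I(A)^Z<(\beta(\varphi)+A)\cdot H^{g-1}\cdot Z=H^g\cdot Z/m.$$
For $Z=M$ the two sides are equal. Since $\omega_M$ is trivial, the degree is the coefficient $a$ of (2.1). So $\mathcal P_I(A)$ is stable in Simpson's sense. The map $I\mapsto\mathcal P_I(A)$ is then an open embedding of a proper connected scheme in a separated space. ∎

**Corollary (5.4).** *The image of $\rho$ is the connected component of $\mathcal O_M$ in the open subspace $\bigcup_\varphi\mathrm{Pic}^{\sigma(\varphi)}_M$ of $\mathrm{Pic}^=_M$.*

**Proof.** The image is open and connected, and it lies in the union by (5.1)(2). To see that it is closed there, let $F$ be a $\sigma(\varphi)$-stable specialization of $\mathcal P_I$, where $I$ is a geometric point of $\mathrm{Pic}^{=,0}_C$. Then $\mathcal P_I$ is $\sigma(\varphi)$-stable too. By (5.1)(3), we may assume $I$ is $\varphi$-stable. After a small perturbation, we may also assume $\varphi$ is general. By (5.2), $F$ comes from $\bar J_\varphi$. This scheme is connected and contains $I$, so it lies in $\mathrm{Pic}^{=,0}_C$. ∎

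## 6. Limits

**(6.1)** *Models.* Set $R:=k[[t]]$ and $K:=k((t))$, and let $V$ be $C$ or $M$. A *model* of a torsion-free rank-1 sheaf on $V_K$ is an $R$-flat coherent extension $\mathcal G$ whose special fiber $\mathcal G_0$ is torsion-free.

Let $\xi_\alpha$ be the generic points of the special fiber of $V_R$. Its local rings at these points are discrete valuation rings with parameter $t$. For an integer-valued function $f$ on the components, set
$$\mathcal G(f):=\{s\in\mathcal G[t^{-1}]\ :\ s\in t^{-f(\alpha)}\mathcal G_{\xi_\alpha}\text{ for all }\alpha\}.$$
Since $\mathcal G_0$ is torsion-free, $\mathcal G(0)=\mathcal G$. Each $\mathcal G(f)$ lies between two multiples of $\mathcal G$ by powers of $t$, and its special fiber embeds in the sum of its generic stalks. It follows that the $\mathcal G(f)$ are precisely the models of $\mathcal G_K$.

Write $1_Z$ for the characteristic function of $Z$. The model $\mathcal G(-1_Z)$ is the kernel of $\mathcal G\to(\mathcal G_0)_Z$, so there is an exact sequence
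$$0\to(\mathcal G_0)_Z\to\mathcal G(-1_Z)_0\to\mathcal G_0^{Z'}\to0.\tag{6.1.1}$$
In particular, if $\mathcal G_0$ is semistable and $Z'$ is tight, then $\mathcal G(-1_Z)_0$ is semistable.

For a model $\mathcal I$ of degree $0$ on $C$, the sheaf $\mathcal P_{\mathcal I}$ is a model on $M$ by (3.2). For $\lambda\in\mathbf Z^r$, we have
$$\mathcal P_{\mathcal I(\lambda)}=\mathcal P_{\mathcal I}(f)\quad\text{with } f(d)=-\lambda\cdot d.\tag{6.1.2}$$
Indeed, at a point $F=\mathcal O_C(\sum a_xx)$ of $M_d$, the line (3.1.1) is $\bigotimes\mathcal I_x^{-a_x}$ up to a constant factor. Replacing $\mathcal I$ with $\mathcal I(\lambda)$ multiplies it by $t^{\lambda\cdot d}$.

The next proof uses Langton's method of repeated modification [La].

**Lemma (6.2).** *Fix a polarization $\varphi$ of $V$. If $\mathcal G_K$ is stable and $\mathcal G(f)_0$ is semistable, then $f$ is a convex combination of functions $h$ for which $\mathcal G(h)_0$ is simple.*

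**Proof.** We may assume $f=0$. We use induction on the number of sets along which $\mathcal G_0$ splits. If it is simple, there is nothing to prove. Otherwise, write $\mathcal G_0=A\oplus B$ with supports $Z$ and $Z'$. Both are tight. Set $\mathcal G^m:=\mathcal G(-m1_Z)$. By (6.1.1), as long as the successive special fibers $\mathcal G^m_0$ split along $Z$, they are isomorphic to $A\oplus B$.

Suppose they split for all $m\ge0$. Then, for $m\geq1$, each $\mathcal G^m$ maps onto $B\subset\mathcal G_0$, so
$$\mathcal G^1=\mathcal G^m+t\mathcal G.$$
Let $Q$ be the largest torsion-free quotient of $\mathcal G$ supported on $Z_R$. Locally, embed $Q$ in a free $\mathcal O_{Z_R}$-module $E$. Since $Z$ is reduced, $\mathcal G^m$ maps into $Q\cap t^mE$. By the Artin–Rees lemma, this lies in $tQ$ for large $m$. So $\mathcal G^1$ maps into $tQ$, and therefore $Q/tQ=A$. Then $\deg Q_K=\varphi(Z)$, contrary to the stability of $\mathcal G_K$.

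So there is a first $m>0$ for which $\mathcal G^m_0$ does not split along $Z$. This sheaf is an extension of $B$ by $A$, hence semistable. If it splits along a set, so do $A$ and $B$. Thus it has fewer splittings than $\mathcal G_0$, and the induction hypothesis applies to $-m1_Z$.

Exchanging $Z$ and $Z'$ and multiplying by a power of $t$, we see that it also applies to $m'1_Z$ for some $m'>0$. The zero function lies between these two. ∎

**Theorem (6.3).** *The following conditions are equivalent.*

1. *$b\le1$.*
2. *$\rho\colon\mathrm{Pic}^{=,0}_C\to\mathrm{Pic}^{=,0}_M$ is an isomorphism.*
3. *The image of $\rho$ contains the closure of $\mathrm{Pic}^0_M$ in $\mathrm{Pic}^=_M$.*

**Proof.** Assume (1). To prove (2), we must show that the image of $\rho$ is closed. So let $\mathcal G$ be a model of $\mathcal P_{I_K}$ with simple special fiber, where $I_K\in\mathrm{Pic}^{=,0}_C(K)$. Since $I_K$ lies in some $\bar J_\varphi$, it has a model $\mathcal I$ with simple special fiber. By (2.5)(2) and (6.1.2), we have $\mathcal G\cong\mathcal P_{\mathcal I(\lambda)}$, where $\lambda$ takes equal values at the two ends of each bridge.

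Thus $\mathcal I(\lambda)_0$ is invertible at every separating node. If it split along a proper $Y$, the cut of $Y$ would contain no bridge. Then $d(Y)$ would be nonconstant by (2.5)(1), and $\mathcal G_0$ would split by (3.3). So $\mathcal I(\lambda)_0$ is simple, and (2) holds.

Plainly (2) implies (3). Assume now that $b\ge2$. Below we construct a polarization $\varphi$, a model $\mathcal I$ on $C$, and a set $Z\subset\Sigma$ with these properties:

(i) $\mathcal I_K$ is invertible of multidegree $0$ and is $\varphi$-stable;

(ii) $\mathcal I_0$ is $\varphi$-semistable, and $Z$ is tight for $\mathcal P_{\mathcal I_0}$ with respect to $\sigma(\varphi)$;

(iii) $Z$ contains exactly one vertex of a parallelogram in $\Sigma$.

Granting this, suppose (3) holds. Set $\mathcal G:=\mathcal P_{\mathcal I}$. If $\mathcal G(h)_0$ is simple, it lies in the closure of $\mathrm{Pic}^0_M$, so in the image of $\rho$. Since $\rho$ is an open embedding, $\mathcal G(h)\cong\mathcal P_{\mathcal I(\lambda)}$ for some $\lambda$. On the generic fiber this isomorphism is a scalar. So $h$ is an affine function of $d$, by (6.1.2).

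By (5.1) and (6.1.1), $\mathcal G_K$ is stable and $\mathcal G(-1_{Z'})_0$ is semistable. Lemma (6.2) now shows that $1_{Z'}$ is affine. This contradicts (iii).

It remains to carry out the construction. Given $p\in C_j$, choose an $R$-point $x$ of $C_j$ that specializes to $p$ and is generically a smooth point of $C$. Tensor the ideal of its graph with $\mathcal O_C(x_j)$, where $x_j\in C_j$ is a fixed smooth point. We get a model whose generic fiber is invertible of multidegree $0$, and whose special fiber is $I=\mathfrak m_p(x_j)$. For every subcurve $W$,
$$\deg I^W=-\delta_W/2+\theta(W),\tag{6.3.1}$$
where $\theta(W)=1$ if $C_j\subset W$ and $p\in W'$, and $\theta(W)=0$ otherwise.

*First case: some bond $Y$ has $\delta_Y\ge3$.* Choose $C_j\subset Y$ and $p\in C_j\cap Y'$, and let $\mathcal I$ be the model just described. Let $\varphi$ be the average of the $v_<(I)$ over the orderings in which $Y$ is initial. Then $I$ is $\varphi$-semistable and $Y$ is tight.

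Removing two edges of the cut leaves $\Gamma$ connected. So (2.5)(1) gives a parallelogram in $\Sigma$ on which $d(Y)$ takes values $c,c+1,c+1,c+2$. Set $Z:=\{d:d(Y)\le c\}$. Then (iii) holds, and (ii) holds by (3.5).

For (i), we need $\varphi(W)>-\delta_W/2$ for all proper $W$. Suppose this fails for $W$. By (6.3.1) and (2.2)(1), we have $\theta(W)=0$, and $v_<(I)(W)=-\delta_W/2$ for every ordering in the average. Putting $W\cap Y$ first and then last within $Y$ shows that $I^Y$ splits along $W\cap Y$. Likewise, $I_{Y'}$ splits along $W\cap Y'$.

The sheaf $I^Y$ is invertible on the connected curve $Y$. So $W\supset Y$ or $W\subset Y'$. The sheaf $I_{Y'}$ is the ideal of $p$ in the connected curve $Y'$, so each of its nonzero summands has $p$ in its support.

If $W\supset Y$, then $p\in W'$, contrary to $\theta(W)=0$. If $W\subset Y'$, then $p\in W$. Putting $W$ last gives
$$-\delta_W/2=-\deg I^{W'}=\delta_W/2-1,$$
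so $\delta_W=1$. Then the edge at $p$ joining $W$ to $C_j$ is a bridge. But it lies in the cut of the bond $Y$, which has at least three edges. This contradiction proves (i).

*Second case: every bond has $\delta_Y\le2$.* Then no two vertices are joined by three edge-disjoint paths, so every block of $\Gamma$ is a bridge or a cycle. As $b\ge2$, there are two distinct cyclic blocks $\Gamma_1,\Gamma_2$.

For $a=1,2$, choose an oriented edge $e_a$ of $\Gamma_a$, with head $j_a$, contributed by a point $p_a$. The components through $p_a$ meet pairwise there, so all the edges contributed by $p_a$ lie in $\Gamma_a$. In particular, $p_1\ne p_2$. Let $\mathcal I$ be the tensor product of the models attached to the two pairs $(p_a,C_{j_a})$. Then
$$\deg\mathcal I_0^W=-\delta_W/2+\theta_1(W)+\theta_2(W).$$

Take $\varphi:=0$; then (i) holds by (2.2)(4). If $\theta_a(W)=1$, the cut of $W$ meets the cycle $\Gamma_a$, and so contains at least two of its edges. Hence $\mathcal I_0$ is $0$-semistable.

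Let $Y_a\supset C_{j_a}$ be a bond whose cut consists of $e_a$ and one more edge of $\Gamma_a$. Then $Y_a$ is tight. By (2.5)(1), $\Sigma$ contains a parallelogram
$$d_0,\quad d_0+\partial e_1,\quad d_0+\partial e_2,\quad d_0+\partial e_1+\partial e_2 .$$
Set $Z:=\{d: d(Y_a)\le d_0(Y_a)\text{ for }a=1,2\}$. It is tight by (3.5) and (2.2)(3), and the only vertex of the parallelogram it contains is $d_0$. Thus (ii) and (iii) hold. ∎
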